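\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[body={16cm,22cm},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sgn}{\operatorname{Sgn}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1.}}

\title[Regularity in cohesive zone models]
{A short proof of optimal regularity and of\\ free boundary regularity in cohesive zone models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caffarelli, Cagnetti, and Figalli showed that the displacement in a cohesive zone model with flat
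crack path is $C^{1,1/2}$, and that the crack front is $C^{1,\alpha}$ near non-degenerate points.
We give a short proof of both theorems that quotes only linear elliptic theory.
The central step, the separation of phases, follows from the mean value inequality
and one explicit barrier.
\end{abstract}

\maketitle

\section{Introduction}

In the variational theory of fracture \cite{FM}, equilibria are found by balancing elastic energy
against the cost of a crack. In Barenblatt's model \cite{Bar} this cost depends on the opening.
For a scalar displacement $u$ of the strip $\R^n\times(-A,A)$, with $n\ge2$ and points $z=(x,y)$,
which may have a jump $[u]$ across $\{y=0\}$, the energy is
\[
\frac12\int_{\{0<|y|<A\}}|\nabla u|^2\,dz+\int_{\R^n}g(|[u]|)\,dx .
\]
Caffarelli, Cagnetti, and Figalli \cite{CCF} studied the critical points that are odd in $y$.
With $\lambda:=g'(0^+)$, these solve
\begin{equation}\label{problem}
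\begin{cases}
\Delta u=0&\text{in }\R^n\times(0,A),\\
u=u_A&\text{on }\{y=A\},\\
|\partial_yu|\le\lambda&\text{on }\{y=0\},\\
\partial_yu=g'(2|u|)\sgn(u)&\text{on }\{y=0\}\cap\{u\ne0\}.
\end{cases}
\end{equation}
The crack is $K_u:=\{x\in\R^n:u(x,0)\neq0\}$, and its boundary $\partial K_u$ in $\R^n$ is the free
boundary. Our hypotheses are
\begin{equation}\label{hyp}
g\in C^2[0,\infty),\qquad g',g''\in L^\infty,\qquad\lambda>0,\qquad u_A\in C^{1,1/2}(\R^n).
\end{equation}
They follow from those of \cite{CCF}, where $g$ and $g''$ are bounded, and hence so is $g'$.
The further conditions imposed there, among them $2A\|g''\|_{L^\infty}<1$ and $g'''\in L^\infty$,
will not be needed.

The main difficulty is that the phases $\{u(\cdot,0)>0\}$ and $\{u(\cdot,0)<0\}$ might touch, in which
case $\partial_yu$ would jump by $2\lambda$. The argument of \cite{CCF} against this carries Lipschitz,
semiconvexity, and semiconcavity bounds down from $\{y=A\}$, estimates a singular integral, and ends
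with barriers and Harnack's inequality. Colombo and Figalli \cite[Appendix B]{CoF} later proved a
separation theorem that allows a nonzero obstacle, and they report that it repairs a gap in \cite{CCF}.
We use no result from either paper, and our comparisons of method do not extend to that appendix.

For constant $g'$, separation was proved earlier by Allen, Lindgren, and Petrosyan \cite{ALP}, with the
Weiss and Alt--Caffarelli--Friedman monotonicity formulas. The closest argument to ours is that of Allen
and Shi \cite{AS} for the heat equation. They blow up twice, use the equality case of a two-phase
monotonicity formula to reach the profile $q|y|$, and contradict the nondegeneracy of one phase.

We keep this last step, but find the profile in an elementary way. For a horizontal direction $e$, the
function $(\partial_eu)^++C|y|$, reflected evenly, is bounded and subharmonic. By the mean value
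inequality it blows up to a constant. If the constant were positive, the blow up of $u$ would be linear
along $e$. Its normal derivative would then be invariant along $e$, while taking both values $\pm\lambda$.
So no blow up depends on $x$, and separation follows. This is the key to the main theorem of \cite{CCF}.

\begin{theorem}\label{thm1}
Assume \eqref{hyp}. Every solution $u\in H^1(\R^n\times(0,A))$ of \eqref{problem} belongs to
$C^{1,1/2}(\R^n\times[0,A])$.
\end{theorem}

In \cite{CCF} the passage from separation to Theorem~\ref{thm1} is left to an adaptation of
\cite{AC,CF}. Remark~\ref{shortcut} replaces it with an exact reduction to the Signorini problem.
We also give a direct proof, since it costs little beyond what the free boundary requires.
If $0\in\partial K_u$ and $u(\cdot,0)\ge0$ near $0$, put
\begin{equation}\label{defv}
v(x,y):=u(x,|y|)-\lambda|y|,\qquad
d_r:=\Big(r^{-n}\int_{\partial B_r}v^2\Big)^{1/2},\qquad v_r(z):=\frac{v(rz)}{d_r}.
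\end{equation}
The second theorem of \cite{CCF} is the following, stated there with $\liminf$ in place of $\limsup$.

\begin{theorem}\label{thm2}
Let $u$ be as in Theorem~\ref{thm1}, with $0\in\partial K_u$ and $u(\cdot,0)\ge0$ near $0$. If
\[
\limsup_{r\to0^+}\frac{d_r}{r^2}=+\infty,
\]
then $\partial K_u$ is a $C^{1,\alpha}$ graph near $0$, for some $\alpha\in(0,1)$.
\end{theorem}

After separation we follow the scheme of Athanasopoulos, Caffarelli, and Salsa \cite{ACS} for the
Signorini problem (see also \cite{CSS,FR,PSU}): frequency, classification of profiles, a cone of
monotonicity, and boundary Harnack in a slit domain. Two classical devices absorb the cohesive term.
Including its energy in Almgren's frequency, in the spirit of \cite{GL}, removes the truncation used in
\cite{CCF} and the need to know Theorem~\ref{thm1} beforehand. Dividing by a positive solution of the
linearized problem removes the intermediate $C^1$ step and the nonlocal estimates.

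Section~\ref{sec2} fixes notation and lists the linear facts we quote. Section~\ref{sec3} contains a
gradient estimate and the barrier, and Section~\ref{sec4} separates the phases. The frequency is
introduced in Section~\ref{sec5}. Theorems~\ref{thm1} and~\ref{thm2} are proved in
Sections~\ref{sec6} and~\ref{sec7}.

\section{Notation}\label{sec2}

We identify $\R^n$ with $\{y=0\}$. Balls of $\R^{n+1}$ and $\R^n$ are written $B_r(z)$ and $B^n_r(x)$,
the center being omitted when it is $0$, and $B_r^+:=B_r\cap\{y>0\}$. The letter $e$ stands for a unit
vector of $\R^n$, and $w^+:=\max\{w,0\}$. Constants $C$ may depend on $n$, $A$, $g$, and $u$, but not on
the point or scale considered. Set
\[
\m:=\Delta|y|=2\mathcal H^n|_{\{y=0\}},\qquad f(t):=\big(g'(2|t|)-\lambda\big)\sgn(t).
\]
Then $f\in C^1(\R)$ is odd and bounded, and $|f'|\le L:=2\|g''\|_{L^\infty}$.
We fix $r_1>0$ with $5r_1\le A$ and $8Lr_1\le1$.

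From now on $u$ is as in Theorem~\ref{thm1}, and is extended \emph{evenly} in $y$. If $\sigma$ is its
weak normal derivative $\partial_yu(\cdot,0^+)$, then \eqref{problem} gives
\begin{equation}\label{eq}
\Delta u=\sigma\m\quad\text{in }\{|y|<A\},\qquad
\sigma-f(u)\in\lambda\Sgn(u)\quad\text{a.e.\ on }\R^n,
\end{equation}
where $\Sgn$ is the monotone graph with $\Sgn(0)=[-1,1]$ and $\Sgn(t)=\{\sgn t\}$ otherwise.
In particular $\sigma$ is bounded. Note that $-u$ also satisfies \eqref{eq}, with $-\sigma$ for $\sigma$.

We use four facts about linear equations.

\begin{itemize}
\item[(L1)] \emph{Single layer potentials} \cite[Chapter II]{Mir}. For bounded $\tau$ supported in
$B^n_2$, let $\mathcal S\tau$ be the Newtonian potential solving $\Delta\mathcal S\tau=\tau\m$.
It is continuous and in $H^1_\loc$, and
$|\mathcal S\tau|+|\partial_y\mathcal S\tau|\le C\|\tau\|_{L^\infty}$
(for $y>0$, $\partial_y\mathcal S\tau$ is the Poisson integral of $\tau$). For $0<\beta<1$,
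$\|\mathcal S\tau\|_{C^{1,\beta}(\{y\ge0\})}\le C_\beta\|\tau\|_{C^{0,\beta}(\R^n)}$.

\item[(L2)] \emph{Subsolutions} (\cite[Theorem 8.17]{GT} and Caccioppoli's inequality).
If $\frac12\le\phi\le2$ and $0\le p\in H^1(B_R)$ satisfies $\dive(\phi^2\nabla p)\ge0$, then
$\|p\|_{L^\infty(B_\rho)}+\|p\|_{H^1(B_\rho)}\le C_{\rho,R}\|p\|_{L^2(B_R)}$ for $\rho<R$.

\item[(L3)] \emph{Dirichlet problem} \cite[Section 8.11]{GT}. A harmonic function in
$H^1(\R^n\times(0,A))$ whose two traces lie in $C^{1,1/2}(\R^n)$ belongs to $C^{1,1/2}(\R^n\times[0,A])$.

\item[(L4)] \emph{Boundary Harnack principle} \cite{CFMS}, \cite[Chapter 11]{CS}. Let $p_1,p_2>0$ solve
$\dive(M\nabla p)=0$ in a half ball, with $M$ symmetric, measurable, bounded, and uniformly elliptic.
If both vanish continuously on the flat face, then $p_1/p_2$ is H\"older continuous up to the boundary
in the concentric half ball of half the radius.
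\end{itemize}

Locally, a solution of $\Delta w=\tau\m$ differs by a harmonic function from the potential of a cutoff
of $\tau$. Thus, by (L1), $u$ is continuous and $\partial_yu$ is locally bounded in $\{|y|<A\}$.
We will reach the equations in (L2) and (L4) through the identity
\begin{equation}\label{divide}
\dive\big(\phi^2\nabla(h/\phi)\big)=\phi\,\Delta h-h\,\Delta\phi ,
\end{equation}
which holds weakly for continuous $h,\phi\in H^1$ with $\phi>0$.

\section{Basic properties of the solution}\label{sec3}

As usual in obstacle problems \cite{PSU}, positive parts of tangential derivatives are subsolutions.

\begin{lemma}\label{grad}
Let $x_0\in\R^n$, $0<r\le r_1$, $|q|\le\lambda$, $d>0$, and $w(z):=\big(u(x_0+rz)-qr|y|\big)/d$. Then
\begin{equation}\label{est}
\|w\|_{L^\infty(B_1)}+\|\nabla_xw\|_{L^\infty(B_1)}+\|w\|_{H^2(B_1^+)}\le C\|w\|_{L^2(B_4)},
\end{equation}
and, for every $e$,
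\begin{equation}\label{sub}
\Delta(\partial_ew)^+\ge-Lr\,\|\nabla_xw\|_{L^\infty(B_1)}\,\m\qquad\text{in }B_1 .
\end{equation}
In particular, $u$ is locally Lipschitz in $\{|y|<A\}$.
\end{lemma}

\begin{proof}
Let $h$ be one of the functions $\pm w$ or $\pm(w(\cdot+te)-w)/t$, with $t>0$ small.
Since $\Sgn$ is monotone, $q\in\lambda\Sgn(0)$, and $|f'|\le L$, equation \eqref{eq} gives
$\Delta h\ge-Lr\,h\,\m$ in the open set $\{h>0\}$. Testing with
$\eta\min\{(h/\varepsilon-1)^+,1\}$, where $0\le\eta\in C_c^\infty(B_4)$, and letting $\varepsilon\to0$,
we get
\begin{equation}\label{kato}
\Delta h^+\ge-Lr\,h^+\m\qquad\text{in }B_4 .
\end{equation}
The function $\phi:=1-Lr|y|$ satisfies $\Delta\phi=-Lr\phi\,\m$ and $\frac12\le\phi\le1$ in $B_4$.
By \eqref{divide}, (L2) applies to $h^+/\phi$. The choice $h=\pm w$ bounds $w$ in
$L^\infty\cap H^1(B_2)$. The difference quotients are then bounded in $L^2(B_{3/2})$, hence in
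$L^\infty\cap H^1(B_1)$, and so is $\nabla_xw$. As $\partial_{yy}w=-\Delta_xw$ for $y>0$, this proves
\eqref{est}. Letting $t\to0$ in \eqref{kato} gives \eqref{sub}.
\end{proof}

The next lemma uses the familiar quadratic barrier of \cite[Lemma 5]{ACS}, versions of which also
appear in \cite{CCF}. It is our only comparison argument.

\begin{lemma}\label{barrier}
There is $\varepsilon_0=\varepsilon_0(n)>0$ such that, if $\kappa>0$ and $w\in C(B_2)$ satisfy
\[
\Delta w\ge\kappa\m\quad\text{in }\{w>0\},\qquad\|w^+\|_{L^2(B_2)}\le\varepsilon_0\kappa,
\]
then $w\le\kappa|y|$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
Since $w^+$ is subharmonic, $w\le\kappa/(n+1)$ in $B_{3/2}$ if $\varepsilon_0$ is small.
For $x_0\in B^n_{1/2}$ let
\[
Q(z):=\frac{\kappa}{n+1}|z-x_0|^2+\kappa(|y|-y^2),\qquad\text{so that}\qquad\Delta Q=\kappa\m .
\]
We have $Q\ge0$ in $B_1(x_0)$ and $Q\ge w$ on $\partial B_1(x_0)$. Thus $w-Q$ is subharmonic in
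$B_1(x_0)\cap\{w>Q\}$ and vanishes on the boundary of this set, which is therefore empty.
Hence $w(x_0,y)\le Q(x_0,y)\le\kappa|y|$ for $|y|<1$.
\end{proof}

\begin{lemma}\label{bounded}
The crack $K_u$ is bounded.
\end{lemma}

\begin{proof}
Let $r=r_1/2$ and $w(z)=\pm u(x_0+rz)/r$. As $u\in L^2$, \eqref{est} shows that $w\to0$ uniformly in
$B_2$ when $|x_0|\to\infty$. In $\{w>0\}$ we have $\Delta w=(\lambda+f(rw))\m$. So for large $|x_0|$
Lemma~\ref{barrier} applies with $\kappa=\lambda/2$ and either sign, and $u(x_0,0)=0$.
\end{proof}

\section{Separation of phases}\label{sec4}

\begin{proposition}\label{separation}
There is $r_0>0$ such that, for every $x_0\in\partial K_u$, the function $u(\cdot,0)$ does not change
sign in $B^n_{r_0}(x_0)$.
\end{proposition}

\begin{proof}
Since $\partial K_u$ is compact, it suffices to find a radius for each point, say $x_0=0$.
As $u$ is locally Lipschitz and $u(0)=0$, the functions $u_r(z):=u(rz)/r$ converge locally uniformly,
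along a sequence $r\to0$, to a Lipschitz function $U$. This limit is even in $y$, harmonic for $y\ne0$,
and vanishes at $0$. By \eqref{eq},
\begin{equation}\label{limit}
\Delta u_r=(\pm\lambda+f(ru_r))\m\ \text{ in }\{\pm u_r>0\},\qquad\text{hence}\qquad
\Delta U=\pm\lambda\m\ \text{ in }\{\pm U>0\}.
\end{equation}

\step{1} \emph{For each $e$, $(\partial_eu_r)^+$ tends in $L^1_\loc$ to a constant $\ell\ge0$.}
By \eqref{sub}, $s:=(\partial_eu)^++C|y|$ is subharmonic near $0$ for large $C$. Take its upper
semicontinuous representative, and let $\ell:=s(0)$. Then
\[
\ell\le\fint_{B_\rho}s\le\sup_{B_\rho}s\longrightarrow\ell\qquad\text{as }\rho\to0 .
\]
Thus $\fint_{B_\rho}|s-\ell|\to0$, which gives the claim.

\step{2} \emph{$U$ does not depend on $x$.}
Suppose that $\ell>0$ for some $e$. Then $\partial_eu_r\to\ell$ locally in measure and boundedly, so
$U(z+te)=U(z)+\ell t$ for all $z$ and $t$. In particular $\Delta U$ is invariant under translations
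along $e$. But $U(\pm e)=\pm\ell$, so by \eqref{limit} $\Delta U$ equals $\lambda\m$ near $e$ and
$-\lambda\m$ near $-e$, a contradiction. Hence $\partial_eU\le0$ for every $e$, that is, $\nabla_xU=0$.

\step{3} \emph{Conclusion.}
By Step 2, $U=q|y|$ for some $q\in\R$. Replacing $u$ with $-u$ if necessary, we may suppose $q\le0$.
Then $u_r^+\to0$ uniformly in $B_2$. By \eqref{limit} and Lemma~\ref{barrier} with $\kappa=\lambda/2$,
we have $u_r\le0$ on $B^n_{1/2}$ for some $r>0$.
\end{proof}

\begin{remark}\label{shortcut}
If one quotes the theory of the Signorini problem, Theorem~\ref{thm1} follows at once. Suppose
$u(\cdot,0)\ge0$ near $0\in\partial K_u$, and let $\psi:=\mathcal S(\eta f(u))$, with $\eta$ a cutoff
equal to $1$ near $0$. As $f(u)$ is locally Lipschitz, $\psi\in C^{1,3/4}(\{y\ge0\})$. By \eqref{eq},
near $0$ the function $W:=u-\lambda|y|-\psi$ is superharmonic, satisfies $W\ge-\psi$ on $\R^n$, and is
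harmonic off $\R^n\cap\{W=-\psi\}$. This is the Signorini problem with a $C^{1,\beta}$ obstacle,
$\beta>1/2$, whose solutions are $C^{1,1/2}$ on each side of the hyperplane \cite[Theorem 1]{Gui}.
Inside $K_u$, (L1) applies directly, and Lemma~\ref{bounded} and (L3) finish the argument.
The proof below does not use this remark.
\end{remark}

\section{Frequency formula}\label{sec5}

Fix a point of $\partial K_u$. After a translation and a change of sign, it is the origin and
$u\ge0$ on $B^n_{r_0}$. The function $v$ of \eqref{defv} then satisfies $\Delta v=\tau\m$, with
$\tau:=\sigma-\lambda$, and on $B^n_{r_0}$
\begin{equation}\label{onephase}
v\ge0,\qquad\tau\le f(v),\qquad\tau=f(v)\ \text{ where }v>0 .
\end{equation}
With $F(t):=\int_0^tf$, we define the frequency
\[
N(r):=\frac{r^{1-n}}{d_r^2}\Big(\int_{B_r}|\nabla v|^2+4\int_{B^n_r}F(v)\Big).
\]

\begin{proposition}\label{frequency}
There are $0<\bar r<\min\{r_0,r_1\}$ and $C$, independent of the free boundary point, such that on
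$(0,\bar r]$ we have $d_r>0$, $N$ is locally absolutely continuous, and
\begin{gather}
1+\int_{B_1}|\nabla v_r|^2\le2(1+N),\qquad\big|r(\log d_r)'-N\big|\le Cr(1+N),\label{height}\\
rN'\ge2\int_{\partial B_1}(z\cdot\nabla v_r-Nv_r)^2-Cr(1+N)^2\qquad\text{a.e.}\label{mono}
\end{gather}
Moreover, $\mu:=N(0^+)$ exists in $[1,\infty]$, and
\begin{equation}\label{decay}
d_r\le Cr^{\min\{\mu,2\}}\qquad\text{for }r\le\bar r .
\end{equation}
\end{proposition}

\begin{proof}
Let $v_\nu$ denote the radial derivative, let $H:=d_r^2$, and set
\[
D:=r^{1-n}\!\int_{B_r}\!|\nabla v|^2,\quad P:=4r^{1-n}\!\int_{B^n_r}\!F(v),\quad
I:=r^{1-n}\!\int_{\partial B_r}\!vv_\nu,\quad J:=r^{2-n}\!\int_{\partial B_r}\!v_\nu^2 .
\]
Thus $N=(D+P)/H$ and $rH'=2I$. By Lemma~\ref{grad}, $v$ is Lipschitz and $H^2$ in $B^+_{\bar r}$,
which justifies the computations below.

\step{1} \emph{Proof of \eqref{height}.}
Green's formula and \eqref{onephase} give $I=D+2r^{1-n}\int_{B_r^n}vf(v)$. From $|f(t)|\le L|t|$ and the
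trace inequality $r^{-n}\int_{B_r^n}v^2\le C(D+H)$ we obtain
\[
|P|+|I-D|\le Cr(D+H).
\]
Choose $\bar r$ with $C\bar r\le1/2$. If $H(r)=0$, then $I(r)=0$, so $D(r)=0$ and $v\equiv0$ in $B_r$.
This is impossible because $0\in\partial K_u$. Dividing by $H$, we find $1+D/H\le2(1+N)$ and
\begin{equation}\label{errors}
|P/H|+|I/H-N|\le Cr(1+N).
\end{equation}
Since $r(\log d_r)'=I/H$, this proves \eqref{height}.

\step{2} \emph{Proof of \eqref{mono}.}
For $y\neq0$ the field $|\nabla v|^2z-2(z\cdot\nabla v)\nabla v$ has divergence $(n-1)|\nabla v|^2$.
Integration over the two half balls yields Rellich's identity
\[
(n-1)\int_{B_r}|\nabla v|^2=r\int_{\partial B_r}\big(|\nabla v|^2-2v_\nu^2\big)
+4\int_{B^n_r}\tau\,x\cdot\nabla_xv .
\]
As $\nabla_xv=0$ a.e.\ on $\{v(\cdot,0)=0\}$, we have $\tau\nabla_xv=\nabla_x[F(v)]$, so the last
integral equals $r\int_{\partial B^n_r}F(v)-n\int_{B^n_r}F(v)$. The identity now reads
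$r(D+P)'=2J+P$. Therefore
\[
rN'=\frac{2J+P-2NI}{H}=2\,\frac{J-2NI+N^2H}{H}+2N\Big(\frac IH-N\Big)+\frac PH .
\]
The first term on the right is the integral term of \eqref{mono}, and \eqref{errors} controls the others.

\step{3} \emph{Conclusion.}
By \eqref{mono}, $Cr-1/(1+N(r))$ is nondecreasing. Hence $\mu$ exists and
\[
\frac1{1+N(r)}\le\frac1{1+\min\{\mu,2\}}+Cr .
\]
With \eqref{height}, and after reducing $\bar r$, this gives
\[
1+r(\log d_r)'\ge(1-Cr)(1+N)\ge1+\min\{\mu,2\}-C'r .
\]
Since $d_{\bar r}\le C$ by \eqref{est}, integration from $r$ to $\bar r$ proves \eqref{decay}.
Finally, if $\mu<\infty$, then \eqref{height} gives $d_r=r^{\mu+o(1)}$. As $v$ is Lipschitz and
$v(0)=0$, it follows that $\mu\ge1$.
\end{proof}

\section{Blow up profiles and optimal regularity}\label{sec6}

We keep the setting of Section~\ref{sec5}. The classification below goes back to \cite{ACS}, and
spectral arguments like that of Step 2 are well known in this context; see \cite{FR} and
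\cite[Chapter 9]{PSU}.

\begin{proposition}\label{profile}
If $\mu<2$, then $\mu=3/2$. In this case $\nabla_xv_r$ stays locally bounded as $r\to0$ and, along a
sequence and after a rotation of $\R^n$,
\[
v_r\to V:=a\operatorname{Re}(x_n+i|y|)^{3/2}\quad\text{in }H^1_\loc(\R^{n+1}),\qquad a>0 .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{There is a homogeneous limit.}
By \eqref{height}, $v_r$ is bounded in $H^1(B_1)$ as $r\to0$, and $d_{Rr}/d_r\to R^\mu$ locally
uniformly in $R>0$. Since
\begin{equation}\label{scale}
v_r(Rz)=\frac{d_{Rr}}{d_r}\,v_{Rr}(z),
\end{equation}
$v_r$ is bounded in every $H^1(B_R)$. Lemma~\ref{grad} then bounds $v_r$ and $\nabla_xv_r$ in
$L^\infty(B_R)$, and $v_r$ in $H^2(B_R^+)$. Along a sequence, $v_r\to V$ strongly in $H^1_\loc$, and the
traces on $\R^n$ converge locally uniformly. The limit is even in $y$, and
\[
\|V\|_{L^2(\partial B_1)}=1,\qquad\nabla_xV\in H^1_\loc,\qquad V\ge V(0)=0\ \text{ on }\R^n .
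\]
Divide \eqref{mono} by the radius and integrate from $r/R$ to $Rr$. Since $N(Rr)-N(r/R)\to0$, we get
from \eqref{scale} that $z\cdot\nabla V=\mu V$ in $B_R\setminus B_{1/R}$, for every $R>1$.
So $V$ is homogeneous of degree $\mu$.

By \eqref{onephase}, $\Delta v_r=\tau_r\m$, where
\begin{equation}\label{taur}
\tau_r\le Lr\,v_r,\qquad\text{and}\qquad|\tau_r|\le Lr\,v_r\ \text{ where }v_r>0 .
\end{equation}
Hence $V$ is superharmonic, and harmonic off $\R^n\cap\{V=0\}$. By \eqref{sub}, every
$(\partial_eV)^+$ is subharmonic.

\step{2} \emph{$V$ depends on two variables.}
The functions $h_\pm:=(\pm\partial_eV)^+$ are subharmonic and homogeneous of degree $\mu-1\in[0,1)$.
On the unit sphere $\mathbb S^n$ they therefore satisfy $-\Delta_{\mathbb S^n}h_\pm\le\gamma h_\pm$, and so
\[
\int_{\mathbb S^n}|\nabla_{\mathbb S^n}h_\pm|^2\le\gamma\int_{\mathbb S^n}h_\pm^2,
\qquad\text{where }\gamma:=(\mu-1)(\mu+n-2)<n .
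\]
If both were nonzero, some combination $h_+-th_-$ would have mean zero and satisfy the same inequality.
This is impossible, because the first nonzero eigenvalue of $\mathbb S^n$ is $n$. Thus no $\partial_eV$
changes sign, so all values of $\nabla_xV$ lie on one ray. After a rotation, $V=V(x_n,y)$ is
nondecreasing in $x_n$. In particular $V(x_n,0)=0$ for $x_n\le0$. Writing
$x_n+i|y|=\rho e^{i\theta}$ with $0\le\theta\le\pi$, harmonicity gives
\[
V=b\rho^\mu\sin\big(\mu(\pi-\theta)\big),\qquad b\ne0 .
\]

\step{3} \emph{The degree is $3/2$.}
If $\mu=1$, then $V=b|y|$, and $b<0$ because $V$ is superharmonic. The functions $w:=v_r+|b||y|$ tend to
$0$ in $L^2(B_2)$ and, by \eqref{taur}, eventually satisfy $\Delta w\ge\frac12|b|\m$ in
$B_2\cap\{w>0\}$. Lemma~\ref{barrier} gives $v_r=0$ on $B^n_{1/2}$, contradicting $0\in\partial K_u$.

So $1<\mu<2$, and $V$ is nonzero, hence positive, on $\{\theta=0\}$. There $V$ is harmonic and even
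in $y$, which forces $\cos(\mu\pi)=0$. Thus $\mu=3/2$, and $V$ has the stated form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Proposition~\ref{profile} and \eqref{decay}, at every free boundary point
\begin{equation}\label{growth}
d_r\le Cr^{3/2}\qquad\text{for }r\le\bar r .
\end{equation}
Let $u_0:=u(\cdot,0)$ and $\delta(x):=\min\{\operatorname{dist}(x,\R^n\setminus K_u),\bar r/8\}$.
Take $x\in K_u$, say with $u_0(x)>0$, write $\delta=\delta(x)$, and set
\[
w(z):=\delta^{-3/2}\big(u(x+\delta z)-\lambda\delta|y|\big).
\]
Then $|w|+|\nabla_xw|\le C$ in $B_1$. Indeed, if $\delta<\bar r/8$, this follows from \eqref{growth} and
\eqref{est}, applied with $r=2\delta$ at a point of $\partial K_u$ nearest to $x$. If $\delta=\bar r/8$,
it follows from \eqref{est} at $x$. In $B_1$ we have $\Delta w=\delta^{-1/2}f(\delta^{3/2}w)\m$, and this
density has Lipschitz norm at most $C$ on $B_1^n$. By (L1), $\|w\|_{C^{1,1/2}(B^n_{1/2})}\le C$, so
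\[
|u_0(x)|\le C\delta^{3/2},\qquad|\nabla u_0(x)|\le C\delta^{1/2},\qquad
[\nabla u_0]_{C^{0,1/2}(B^n_{\delta/2}(x))}\le C .
\]
By the first bound, $u_0$ is differentiable with zero gradient at every point outside $K_u$.
Now let $x,\tilde x\in\R^n$ with $\delta(\tilde x)\le\delta(x)$. The inequality
$|\nabla u_0(x)-\nabla u_0(\tilde x)|\le C|x-\tilde x|^{1/2}$ follows from the third bound if
$|x-\tilde x|<\delta(x)/2$, and from the second otherwise. So $u_0\in C^{1,1/2}(\R^n)$, and (L3)
completes the proof.
\end{proof}

\section{$C^{1,\alpha}$ regularity of the free boundary}\label{sec7}

Under the hypotheses of Theorem~\ref{thm2}, \eqref{decay} forces $\mu<2$. We let $r\to0$ along the
sequence of Proposition~\ref{profile}, and put $\Lambda_r:=\R^n\cap\{v_r=0\}$. In $B_2$, each
$h=\partial_ev_r$ is in $H^1$ and, by Theorem~\ref{thm1}, continuous. It vanishes on $\Lambda_r$, where
$v_r(\cdot,0)$ attains its minimum. Differentiating the equation for $v_r$ gives
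\begin{equation}\label{linear}
\Delta h=c_rh\,\m\quad\text{in }B_2\setminus\Lambda_r,\qquad c_r:=rf'(d_rv_r),\qquad|c_r|\le Lr .
\end{equation}

\begin{lemma}\label{cone}
There is $\kappa>0$ such that, for all small $r$ in the sequence,
\[
\partial_ev_r\ge\kappa|y|\quad\text{in }B_{1/2}\qquad\text{whenever }e\cdot e_n\ge1/2 .
\]
Consequently, near the origin $\Lambda_r=\{(x',x_n):x_n\le\xi(x')\}$ for a Lipschitz function $\xi$
with $\xi(0)=0$.
\end{lemma}

\begin{proof}
Let $\kappa:=a/8$. Since $|y|\le2\rho\cos(\theta/2)$, in $B_2$ we have
\[
\partial_eV=\tfrac32a\,(e\cdot e_n)\,\rho^{1/2}\cos(\theta/2)\ge2\kappa|y| .
\]
Thus $w:=2\kappa|y|-\partial_ev_r$ satisfies $w^+\le|\nabla v_r-\nabla V|\to0$ in $L^2(B_2)$.
The set $\{w>0\}$ misses $\Lambda_r$, so there
$\Delta w=(2\kappa-c_r\partial_ev_r)\m\ge\kappa\m$ for small $r$, uniformly in $e$.
Lemma~\ref{barrier} gives the inequality. So $v_r(\cdot,0)\ge0$ is nondecreasing in $B^n_{1/2}$ along a
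cone of directions around $e_n$. Since $0\in\partial\Lambda_r$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
\textbf{Step 1.} \emph{Removing the coefficient $c_r$.}
Fix a small $r$ as in Lemma~\ref{cone}. By (L1), we may assume that the linear map
$\phi\mapsto\mathcal S(c_r\phi\,1_{B^n_1})$ has norm at most $1/3$ on bounded continuous functions.
The solution of $\phi=1+\mathcal S(c_r\phi\,1_{B^n_1})$ is then in $H^1_\loc$, lies between $1/2$ and
$3/2$, and satisfies $\Delta\phi=c_r\phi\,\m$ in $B_1$. By \eqref{divide} and \eqref{linear}, the
functions $p_e:=\partial_ev_r/\phi$ solve
\[
\dive(\phi^2\nabla p_e)=0\quad\text{in }B_{1/2}\setminus\Lambda_r
\]
and vanish continuously on $\Lambda_r$. If $e\cdot e_n\ge1/2$, they are positive in
$B_{1/2}\setminus\Lambda_r$, by Lemma~\ref{cone} and the strong maximum principle.

\step{2} \emph{Opening the slit, as in \cite{ACS}.}
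Near $0$ and off $\Lambda_r$, write $x_n-\xi(x')+iy=\rho e^{i\theta}$ with $|\theta|<\pi$, and define
\[
T(x',x_n,y):=\big(x',\rho\cos(\theta/2),\rho\sin(\theta/2)\big).
\]
This map is injective and locally bi-Lipschitz with uniform constants. Its image contains a half ball
centered at $0$, whose flat face corresponds to the slit $\Lambda_r$. For $e\cdot e_n\ge1/2$, the
functions $p_e\circ T^{-1}$ therefore satisfy the hypotheses of (L4), with a common matrix $M$.
Since $T$ is Lipschitz on $\{\theta=0\}$, the quotients $p_e/p_{e_n}=\partial_ev_r/\partial_{x_n}v_r$ are
$C^{0,\alpha}$ on $\{x_n>\xi(x')\}\subset\R^n$ near $0$, up to the boundary. Taking
$e=(e_j+e_n)/\sqrt2$ for $j<n$, we see that the same is true of
\[
G:=-\nabla_{x'}v_r/\partial_{x_n}v_r .
\]

\step{3} \emph{Conclusion.}
For small $\varepsilon>0$, the level set $\{v_r(\cdot,0)=\varepsilon\}$ is, in a fixed neighborhood of
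$0$, the graph of a $C^1$ function $\xi_\varepsilon$ with
$\nabla\xi_\varepsilon(x')=G(x',\xi_\varepsilon(x'))$. As $\varepsilon\to0$, $\xi_\varepsilon$ decreases
to $\xi$. Hence $\nabla\xi(x')=G(x',\xi(x'))$, which is $C^{0,\alpha}$ because $\xi$ is Lipschitz.
Near $0$, $\partial K_u$ is the graph of $\xi$ dilated by the factor $r$, and the theorem follows.
\end{proof}

\end{document}
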